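\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\en}{\mathfrak e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1:} #2}\par\nopagebreak}

\title{Rotating Black Holes in Einstein--Maxwell--Dilaton Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

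\begin{document}

\begin{abstract}
We construct and classify the rotating charged black holes of four-dimensional Einstein--Maxwell--dilaton theory for every coupling constant $0\le\alpha\le\sqrt3$. This range contains the string value $\alpha=1$, and existence had been proved only at its two endpoints, where the solutions are explicit. First, we obtain a smooth, asymptotically flat, non-degenerate black hole for every angular momentum, pair of charges and length of the horizon rod. Then, we show that the mass increases strictly with the rod length. As a consequence, these black holes are determined by their mass, angular momentum and charges, and they exist exactly when the mass exceeds a threshold. This threshold is at most the extremal Kerr--Newman mass.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the stationary black holes of Einstein--Maxwell--dilaton (EMD) theory. The fields are a four-dimensional Lorentzian metric $g$, a $2$-form $F$ and a function $\phi$, called the \emph{dilaton}, and they satisfy
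\begin{equation}\label{EMD}
\begin{gathered}
\mathrm{Ric}_{ab}=2\nabla_a\phi\nabla_b\phi+2e^{-2\alpha\phi}\big(F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}\big),\\
dF=0,\qquad d(e^{-2\alpha\phi}\star F)=0,\qquad \Box_g\phi=-\tfrac\alpha2e^{-2\alpha\phi}F_{ab}F^{ab}.
\end{gathered}
\end{equation}
Here $\alpha\ge0$ is the \emph{coupling constant}. The value $\alpha=0$ gives Einstein--Maxwell theory with a free scalar field, $\alpha=1$ arises in low energy string theory, and $\alpha=\sqrt3$ is Kaluza--Klein theory.

The static electric black holes were found for every $\alpha$ in \cite{GM,GHS}. Rotating charged black holes are known in closed form only for $\alpha=0$, where they form the Kerr--Newman family, and for $\alpha=\sqrt3$ \cite{FZB,Ra}. (The solution of \cite{Sen} has $\alpha=1$, but it needs an additional axion field and does not solve \eqref{EMD}.) These are the only two couplings for which the equations reduce to a harmonic map into a symmetric space. The problem of finding rotating solutions for the other couplings goes back to Horne and Horowitz \cite{HH}. It has been studied through formal expansions in the rotation \cite{HH,Sh} or in the charge \cite{CHLC}, and numerically \cite{KKN,HRS}. We know of no existence proof for any of these couplings.

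More is known about uniqueness. Yazadjiev \cite{Ya} observed that the target of the harmonic map has non-positive curvature when $\alpha^2\le3$. He deduced that in this range a black hole with connected non-degenerate horizon is determined by its angular momentum $J$, its electric and magnetic charges $Q$ and $P$, and the length of its horizon in Weyl coordinates. This leaves two questions open. The first is which parameters actually occur. The second is whether the length can be replaced by the mass, as the no-hair conjecture requires. For Kerr--Newman both answers are read off the explicit solution, which is not available here.

Our goal is to answer both questions in the whole range $0\le\alpha\le\sqrt3$. We work in the usual Weyl--Papapetrou setting of the uniqueness theorems; see \cite[Sections 2--3]{Ya} for how it arises from global hypotheses. Given $m>0$, we use prolate coordinates $s\ge0$, $\theta\in[0,\pi]$ and an azimuth $\lambda$, we set $r\doteq m(1+\cosh s)$, and we write
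\begin{equation}\label{metric}
g=-e^{2U}\tanh^2(\tfrac s2)\,dt^2+r^2e^{-2U}\Big(e^{2\gamma}(ds^2+d\theta^2)+\sin^2\theta\,(d\lambda-\Omega\,dt)^2\Big).
\end{equation}
When $U=\gamma=\Omega=0$ this is the Schwarzschild metric of mass $m$. In general, $2m$ is the Weyl length of the horizon. The notation $f=O_\infty(r^k)$ means that $f$ and all its derivatives in $s$ and along the unit sphere are $O(r^k)$.

\begin{definition}\label{regular}
A \emph{regular black hole} with \emph{rod parameter} $m$ is a solution of \eqref{EMD}, invariant under $\partial_t$ and $\partial_\lambda$ and with metric \eqref{metric}, such that:
\begin{enumerate}
\item $U,\gamma,\Omega,\phi$ are smooth functions of $(\cosh s,\cos\theta)\in[1,\infty)\times[-1,1]$;
\item $(g,F,\phi)$ extends smoothly to the axis $\sin\theta=0$ and to a bifurcate Killing horizon at $s=0$, on which $\Omega$ is constant;
\item $U,\gamma,\phi=O_\infty(r^{-1})$, $\Omega=O_\infty(r^{-3})$, and the asymptotically Cartesian components of $F$ are $O(r^{-2})$.
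\end{enumerate}
Its mass $M$ and angular momentum $J$ are the Komar integrals at infinity. Its charges are $Q=\frac1{4\pi}\int_{S^2}e^{-2\alpha\phi}\star F$ and $P=\frac1{4\pi}\int_{S^2}F$.
\end{definition}

We begin with existence, which requires no smallness of the data.

\begin{thmx}\label{A}
Let $0\le\alpha\le\sqrt3$. For every $m>0$ and $(J,Q,P)\in\R^3$ there is exactly one regular black hole with rod parameter $m$, angular momentum $J$ and charges $Q,P$. Its surface gravity $\kappa$ and horizon area $A$ satisfy $\kappa A=4\pi m$.
\end{thmx}

The uniqueness statement is that of \cite{Ya}. For existence, we construct a harmonic map with prescribed singularities along a compact exhaustion, controlled by one global barrier. This method is due to Weinstein \cite{W1,W2,W3}; see also \cite{KWY}. To obtain a smooth space-time one must then control the map along its singular set. For real and complex hyperbolic targets this was done in \cite{W1,LT,Ng}. Our target is not symmetric in general and it contains flat planes, so we give a separate proof, based on a Liouville theorem and on further barriers.

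Our second result replaces the rod parameter by the mass.

\begin{thmx}\label{B}
Fix $0\le\alpha\le\sqrt3$ and $(J,Q,P)\in\R^3$. Along the family of Theorem \ref{A}, both $M$ and $A$ are continuous and strictly increasing functions of $m$, and $dM/dA=\kappa/8\pi$. Set $M_*(\alpha;J,Q,P)\doteq\lim_{m\to0}M$. Then a regular black hole with mass $M$, angular momentum $J$ and charges $Q,P$ exists if and only if
\[
M>M_*(\alpha;J,Q,P),
\]
and in that case it is unique.
\end{thmx}

The proof uses a reduced energy of the kind employed for mass inequalities in \cite{CN,SZ,KSW}. The new point is that its minimum, suitably normalised, is a strictly \emph{concave} function of $m$. We see this by keeping a solution fixed as a function of the isotropic radius and moving only its inner boundary. The same variational description compares different theories.

\begin{thmx}\label{C}
The threshold $M_*(\alpha;J,Q,P)$ is non-increasing in $\alpha\in[0,\sqrt3]$, so it lies between its Kaluza--Klein and Kerr--Newman values. In particular, if $M>0$ and
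\[
M^2>Q^2+P^2+J^2/M^2,
\]
then for every $\alpha\in[0,\sqrt3]$ there is exactly one regular black hole with parameters $(M,J,Q,P)$.
\end{thmx}

We make no claim for $\alpha>\sqrt3$. There the target is no longer non-positively curved, and the numerical results of \cite{HRS} indicate that the uniqueness in Theorem \ref{B} fails.

The paper is organised as follows. In Section \ref{S2} we recall the reduced system and solve it away from the axis. In Section \ref{S3} we analyse the solution along the axis and at infinity. Theorem \ref{A} is proved in Section \ref{S4}, and Theorems \ref{B} and \ref{C} in Section \ref{S5}. Appendices \ref{AppA} and \ref{AppB} collect the standard facts that we use about harmonic maps and rotationally invariant functions.

\section{The reduced system}\label{S2}

From now on $0\le\alpha\le\sqrt3$. Constants may depend on $\alpha,J,Q,P$ and $m$, and they are uniform for $m$ in compact subsets of $(0,\infty)$.

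\subsection{Domain and target}
We regard $s$ and $\theta$ as the distances to a fixed point in the two factors of $Y\doteq\mathbb H^2\times S^2$. A function on $Y$ is \emph{invariant} if it depends only on $(s,\theta)$. For such functions
\[
\Delta=\partial_s^2+\coth s\,\partial_s+\partial_\theta^2+\cot\theta\,\partial_\theta .
\]
Norms and divergences are those of $Y$. We write
\[
x=\cosh s,\quad y=\cos\theta,\quad \sigma=\sin\theta,\quad \rho=m\sigma\sinh s,\quad u_0=-\log(r\sigma),\quad \Gamma=\{\sigma=0\}.
\]
Since $\Delta\log r=1$ and $\Delta\log\sigma=-1$, the function $u_0$ is harmonic on $Y\setminus\Gamma$.

The target is $\N=\R^5$, with coordinates $(u,\phi,\chi,\psi,v)$ and metric
\begin{equation}\label{G}
G=du^2+d\phi^2+e^{2u_+}d\chi^2+e^{2u_-}d\psi^2+e^{4u}\omega^2,
\end{equation}
where $u_\pm=u\pm\alpha\phi$ and $\omega=dv+\chi\,d\psi-\psi\,d\chi$. By the two lemmas of \cite[Section 4]{Ya}, $(\N,G)$ is complete, and it has non-positive sectional curvature when $\alpha^2\le3$.

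Given $p'=(u',\phi',\chi',\psi',v')\in\N$, the map
\begin{equation}\label{iso}
\iota_{p'}(p)=\big(u-u',\ \phi-\phi',\ e^{u'_+}(\chi-\chi'),\ e^{u'_-}(\psi-\psi'),\ e^{2u'}(v-v'+\chi'\psi-\psi'\chi)\big)
\end{equation}
preserves the orthonormal coframe in \eqref{G} and sends $p'$ to the origin. Hence $d(p,p')$ and the Euclidean norm $|\iota_{p'}(p)|$ are comparable whenever one of them is bounded.

For a map $\Phi=(u,\phi,\chi,\psi,v)$ from $Y\setminus\Gamma$ to $\N$ we set $U=u-u_0$, $U_\pm=U\pm\alpha\phi$ and
\begin{gather*}
\E=e^{2u_+}|d\chi|^2,\qquad \B=e^{2u_-}|d\psi|^2,\qquad \W=e^{4u}|\omega|^2,\\
\en=\en(\Phi)=|dU|^2+|d\phi|^2+\E+\B+\W .
\end{gather*}
The map is harmonic if and only if
\begin{gather}
\Delta U=\E+\B+2\W,\qquad \Delta\phi=\alpha(\E-\B),\label{H1}\\
\dv(e^{2u_+}d\chi)=2e^{4u}\ip\omega{d\psi},\quad \dv(e^{2u_-}d\psi)=-2e^{4u}\ip\omega{d\chi},\quad \dv(e^{4u}\omega)=0.\label{H2}
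\end{gather}

\subsection{Relation with the field equations}
We now state the reduction of \cite[Section 3]{Ya} in our coordinates; see also \cite[Section 2]{HRS}. Consider invariant solutions of \eqref{EMD} on $\{\rho>0\}$ with metric \eqref{metric} and with $F(\partial_t,\partial_\lambda)=\star F(\partial_t,\partial_\lambda)=0$. The last condition is automatic when there is a regular axis. Such solutions correspond to invariant harmonic maps $\Phi$ through
\begin{gather}
d\Omega=-2\rho e^{4u}*\omega,\qquad F=d\psi\wedge(d\lambda-\Omega\,dt)+\rho e^{2u_+}(*d\chi)\wedge dt,\label{OmF}\\
D(\gamma-2U)=\frac{\rho}{D\rho}\big(G(D\Phi,D\Phi)-(Du_0)^2\big).\label{gam0}
\end{gather}
Here $*ds=d\theta$, $*d\theta=-ds$, $D=\partial_s-i\partial_\theta$, and $G$ is extended complex bilinearly.

The equation for $\Omega$ is integrable by \eqref{H2}. Moreover $\bar DD\rho=0$, and harmonicity gives $\bar D\big(\rho\,G(D\Phi,D\Phi)\big)=-|d\Phi|^2D\rho$. Thus $\bar D$ applied to the right-hand side of \eqref{gam0} is the real function $|du_0|^2-|d\Phi|^2$, and \eqref{gam0} is integrable too. Since $u_0+\log\rho=\log\tanh\frac s2$, these two identities for $\gamma$ become
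\begin{gather}
D\gamma=\frac{\sigma\,(2DU+\mathfrak q\sinh s)}{\sigma\cosh s-iy\sinh s},\label{gam1}\\
\gamma_{ss}+\gamma_{\theta\theta}=2\Delta U-\frac{2U_s}{\sinh s}-\en,\label{gam2}
\end{gather}
where $\mathfrak q=(DU)^2+(D\phi)^2+e^{2u_+}(D\chi)^2+e^{2u_-}(D\psi)^2+e^{4u}\omega(D)^2$.

\subsection{Existence of a harmonic map}
The parameters enter through the model map
\[
\Phi_0=(u_0,0,\chi_0,\psi_0,v_0),\qquad \chi_0=Qy,\quad\psi_0=-Py,\quad v_0=Jy(3-y^2).
\]
Define $L_j\doteq\Delta+2j\ip{du_0}{d\,\cdot\,}$ for $j=1,2$. A direct computation gives
\begin{equation}\label{model}
L_1\chi_0=L_1\psi_0=L_2v_0=0.
\end{equation}

\begin{proposition}\label{exist}
There is a smooth invariant harmonic map $\Phi:Y\setminus\Gamma\to\N$ with $d(\Phi,\Phi_0)\le C/r$. Any harmonic map on $\{\rho>0\}\subset Y$ which satisfies such a bound coincides with $\Phi$.
\end{proposition}

\begin{proof}
Insert $\Phi_0$ in \eqref{H1}--\eqref{H2}. By \eqref{model}, the orthonormal components of its tension field are $O(r^{-2})$ in the directions $u,\phi$, they are $O(\sigma r^{-3})$ in the directions $\chi,\psi$, and the last one vanishes. Thus $|\tau(\Phi_0)|\le C_1r^{-2}$. Since $\Delta r^{-1}=-2mr^{-2}$, the positive function $b=C_1/(2mr)$ satisfies $\Delta b\le-|\tau(\Phi_0)|$. It will be our global barrier.

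Exhaust $Y\setminus\Gamma$ by smooth, compact, rotationally invariant domains $K_i$. By Theorem \ref{HM}(1) there is a unique harmonic map $\Phi_i$ on $K_i$ which equals $\Phi_0$ on $\partial K_i$, and it is invariant by uniqueness. By Theorem \ref{HM}(2), the function $d(\Phi_i,\Phi_0)-b$ is subharmonic, so $d(\Phi_i,\Phi_0)\le b$. Theorem \ref{HM}(3) and a diagonal argument then give $\Phi$.

If $\Phi'$ is a second map as in the statement, then $d(\Phi,\Phi')$ is bounded and subharmonic outside a union of submanifolds of codimension two. It therefore extends to a subharmonic function on $Y$. As it tends to zero at infinity, it vanishes.
\end{proof}

\section{Regularity along the axis and at infinity}\label{S3}

In this section $\Phi$ is the map of Proposition \ref{exist}. We measure its potentials against the model by
\[
\chi_1=\chi-\chi_0,\qquad\psi_1=\psi-\psi_0,\qquad v_1=v-v_0+\chi_0\psi-\psi_0\chi .
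\]
In these variables
\begin{equation}\label{eta}
\omega=dv_0+dv_1+\eta,\qquad \eta\doteq2(\chi_1d\psi_0-\psi_1d\chi_0)+\chi_1d\psi_1-\psi_1d\chi_1 .
\end{equation}
From \eqref{iso}, and from Theorem \ref{HM}(3) on balls of radius $\sigma/2$, we have
\begin{equation}\label{rough}
|U|+|\phi|\le C/r,\qquad|\chi_1|+|\psi_1|\le C\sigma,\qquad|v_1|\le Cr\sigma^2,\qquad\sigma^2\en\le C.
\end{equation}
A smooth space-time needs twice these orders of vanishing for the potentials. We first improve the last bound.

\subsection{A Liouville theorem}
Let $\varrho$ be the distance to a plane $\R^2\subset\R^4$, and let $\Psi_0=(-\log\varrho,0,0,0,0)$.

\begin{lemma}\label{Liou}
If $\Psi:\R^4\setminus\R^2\to\N$ is harmonic and $d(\Psi,\Psi_0)$ is bounded, then $\Psi=(c-\log\varrho,c',0,0,0)$ for two constants $c,c'$.
\end{lemma}

\begin{proof}
Fix $C_0$ and let $\mathcal K$ be the set of harmonic maps with $d(\Psi,\Psi_0)\le C_0$. It is compact in $C^\infty_{\rm loc}$ by Theorem \ref{HM}(3). The similarities of $\R^4$ which preserve $\R^2$ act transitively on $\R^4\setminus\R^2$. They also act on $\mathcal K$, if we compose with the isometry $\iota_{(u',0,0,0,0)}$ which restores $\Psi_0$.

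The plane $\mathbb F=\{\chi=\psi=v=0\}$ is totally geodesic. Indeed, it is the common fixed set of the isometries which change the signs of $(\chi,v)$ and of $(\psi,v)$. Hence the distance to $\mathbb F$ is convex, and $\delta_\Psi\doteq d(\Psi,\mathbb F)$ is subharmonic. The function $U_\Psi\doteq u+\log\varrho$ is also subharmonic, since $\Delta U_\Psi=\E+\B+2\W$. Both functions are bounded uniformly over $\mathcal K$, and the action above merely composes them with a similarity.

By compactness and transitivity, the supremum $\delta_0$ of $\delta_\Psi$ over all points and all $\Psi\in\mathcal K$ is attained. By the strong maximum principle, the set $\mathcal K'=\{\Psi\in\mathcal K:\delta_\Psi\equiv\delta_0\}$ is not empty. It is again compact and invariant, so the same argument gives $\Psi\in\mathcal K'$ with $U_\Psi$ constant. For this map $\E=\B=\W=0$, so $\chi,\psi,v$ are constant. They are $O(\varrho)$ near $\R^2$ by \eqref{iso}, so they vanish. Thus $\delta_0=0$.

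Every $\Psi\in\mathcal K$ therefore takes values in $\mathbb F$. Then $U_\Psi$ and $\phi$ are bounded harmonic functions. They extend across $\R^2$ and are constant.
\end{proof}

\begin{lemma}\label{small}
As $\sigma\to0$ we have $\sigma^2\en\to0$, uniformly in $s$ and locally uniformly in $m$.
\end{lemma}

\begin{proof}
Otherwise there are parameters $m_i$ in a compact set and points $p_i$ with $\sigma_i=\sigma(p_i)\to0$ and $\sigma_i^2\en(p_i)\ge c>0$. Multiply the metric of $Y$ by $\sigma_i^{-2}$. Then $(Y,\Gamma)$, based at $p_i$, converges to $(\R^4,\R^2)$, and $\sigma/\sigma_i\to\varrho$. Since $\en(\Phi_0)$ and $|d\log r|$ are bounded on $Y$, the maps $\iota_{\Phi_0(p_i)}\circ\Phi_0$ converge to $\Psi_0$. By Theorem \ref{HM}(3), a subsequence of $\iota_{\Phi_0(p_i)}\circ\Phi$ converges in $C^\infty_{\rm loc}$ to a map as in Lemma \ref{Liou}. The form of that map gives $\sigma_i^2\en(p_i)\to0$, a contradiction.
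\end{proof}

\subsection{Barrier functions near the axis}

\begin{lemma}\label{barrier}
Let $j\in\{1,2\}$, $1\le\beta<2j$ and $k\in\{0,1\}$. There is $\varepsilon>0$ with the following property. Let $f$ be continuous on $Y\setminus\Gamma$, with $f\le C\sigma r^k$. Suppose that, for some $\sigma_0>0$, it is smooth on $\{f>0,\ \sigma<\sigma_0\}$ and satisfies there
\[
L_jf+\varepsilon\big(\sigma^{-1}|df|+\sigma^{-2}f\big)\ge-C\sigma^{\beta-2}r^k.
\]
Then $f\le C'\sigma^\beta r^k$ on $Y\setminus\Gamma$.
\end{lemma}

\begin{proof}
For all real $\beta,k$ one has $L_j(\sigma^\beta r^k)=\big(\beta(\beta-2j)+O(\sigma^2)\big)\sigma^{\beta-2}r^k$. Take $\varepsilon$ small and decrease $\sigma_0$. Then, for some $c>0$, both $h_1=\sigma^\beta r^k$ and $h_2=\sigma^{1/2}r^2$ satisfy
\[
L_jh+\varepsilon\big(\sigma^{-1}|dh|+\sigma^{-2}h\big)\le-c\,\sigma^{-2}h\qquad\text{on }\{\sigma<\sigma_0\},
\]
and so do their positive linear combinations. Choose $C'>C/c$ so large that $f\le C'h_1$ on $\{\sigma\ge\sigma_0\}$.

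The positive part of $(f-C'h_1)/h_2$ tends to zero at $\Gamma$ and at infinity. If it does not vanish, it attains a maximum $a>0$ at a point where $\sigma<\sigma_0$. There $h=C'h_1+ah_2$ touches $f$ from above, so that $f=h$, $df=dh$ and $L_jf\le L_jh$. The two differential inequalities give $ch\le Ch_1$ at this point, which contradicts the choice of $C'$.
\end{proof}

We write $f=O(\sigma^{c-})$ if $|f|\le C_\delta\sigma^{c-\delta}$ on $Y\setminus\Gamma$ for every $\delta>0$.

\begin{lemma}\label{decay}
Let $Z=(\chi_1,\psi_1)$. Then $|Z|+\sigma|dZ|=O(\sigma^{2-})$ and $|v_1|+\sigma|dv_1|=r\,O(\sigma^{4-})$.
\end{lemma}

\begin{proof}
By \eqref{model} and \eqref{eta}, the equations \eqref{H2} read
\begin{equation}\label{lin}
\begin{aligned}
L_1\chi_1&=-2\ip{dU_+}{d\chi}+2e^{2u_-}\ip\omega{d\psi},\\
L_1\psi_1&=-2\ip{dU_-}{d\psi}-2e^{2u_+}\ip\omega{d\chi},\\
L_2v_1&=-4\ip{dU}\omega-\dv\eta-4\ip{du_0}\eta .
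\end{aligned}
\end{equation}
Since $\phi$ is bounded, $|L_1Z|\le C\sqrt\en\,(|dZ|+\sigma)$. For $1<p<2$ and at points where $Z\ne0$, we obtain from Young's inequality and \eqref{rough} that
\[
L_1|Z|^p\ge p(p-1)|Z|^{p-2}|dZ|^2-p|Z|^{p-1}|L_1Z|\ge-C_p\,\en\,|Z|^p-C.
\]
By Lemma \ref{small}, we may apply Lemma \ref{barrier} to $|Z|^p$ with $j=1$, $k=0$ and any $\beta\in[1,2)$. Taking $p$ close to $1$ gives $Z=O(\sigma^{2-})$. We also have $|\Delta Z|\le C\sigma^{-1}|dZ|+C$. Interior estimates on balls of radius $\sigma/2$ therefore give $dZ=O(\sigma^{1-})$, and then $\Delta Z=O(\sigma^{0-})$.

It follows that $\eta=O(\sigma^{3-})$ and $\dv\eta=O(\sigma^{2-})$, so that $|L_2v_1|\le4\sqrt\en\,|dv_1|+O(\sigma^{2-})$. Apply Lemma \ref{barrier} to $\pm v_1$ with $j=2$, $k=1$ and any $\beta\in[1,4)$, and use interior estimates once more.
\end{proof}

\subsection{Smoothness and fall-off}

\begin{proposition}\label{smooth}
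The functions $U$, $\phi$, $\hat\chi\doteq\chi_1/\sigma^2$, $\hat\psi\doteq\psi_1/\sigma^2$ and $\hat v\doteq v_1/\sigma^4$ are smooth on $Y$, and
\[
U,\phi=O_\infty(r^{-1}),\qquad\hat\chi,\hat\psi=O_\infty(r^{-1/2}),\qquad\hat v=O_\infty(1).
\]
Moreover $\en$ is smooth on $Y$ and $\en=O_\infty(r^{-2})$.
\end{proposition}

\begin{proof}
As is customary for axisymmetric problems, we absorb the singular coefficients by raising the dimension.

\step1{The equations on $Y_j=\mathbb H^2\times S^{2j+2}$}
For invariant $f$ one computes $L_j(\sigma^{2j}f)=\sigma^{2j}\mathcal L_jf$, where
\[
\mathcal L_j\doteq\Delta_{Y_j}-2j\ip{d\log r}{d\,\cdot\,}-2j .
\]
Since $Y_j$ is homogeneous and $d\log r$ is bounded with all its derivatives, the interior estimates for $\mathcal L_j$ on unit balls are uniform. Next,
\begin{equation}\label{forms}
d\chi=c_1dy+\sigma^2d\hat\chi,\qquad d\psi=c_2dy+\sigma^2d\hat\psi,\qquad\omega=\sigma^2c_3dy+\sigma^4\hat\omega,
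\end{equation}
where
\begin{gather*}
c_1=Q-2y\hat\chi,\qquad c_2=-P-2y\hat\psi,\qquad c_3=3J-2P\hat\chi-2Q\hat\psi-4y\hat v,\\
\hat\omega=d\hat v+\zeta,\qquad\zeta=\hat\chi\,d\hat\psi-\hat\psi\,d\hat\chi .
\end{gather*}
Using $|dy|^2=\sigma^2$ we find
\begin{equation}\label{src}
\begin{aligned}
\E&=r^{-2}e^{2U_+}\big(c_1^2+2c_1\ip{dy}{d\hat\chi}+\sigma^2|d\hat\chi|^2\big),\\
\B&=r^{-2}e^{2U_-}\big(c_2^2+2c_2\ip{dy}{d\hat\psi}+\sigma^2|d\hat\psi|^2\big),\\
\W&=r^{-4}e^{4U}|c_3dy+\sigma^2\hat\omega|^2.
\end{aligned}
\end{equation}
Since $\ip{dy}{df}=\sigma^2\partial_yf$, the system \eqref{lin} becomes
\begin{equation}\label{hat}
\begin{aligned}
\mathcal L_1\hat\chi+2\ip{dU_+}{d\hat\chi}&=-2c_1\partial_yU_++2r^{-2}e^{2U_-}\big(c_2c_3+c_3\ip{dy}{d\hat\psi}+\ip{\hat\omega}{d\psi}\big),\\
\mathcal L_1\hat\psi+2\ip{dU_-}{d\hat\psi}&=-2c_2\partial_yU_--2r^{-2}e^{2U_+}\big(c_1c_3+c_3\ip{dy}{d\hat\chi}+\ip{\hat\omega}{d\chi}\big),\\
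\mathcal L_2\hat v+4\ip{dU}{d\hat v}&=-4c_3\partial_yU+2\partial_y(P\hat\chi+Q\hat\psi)-\hat\chi\Delta\hat\psi+\hat\psi\Delta\hat\chi\\
&\quad+4\ip{d\log r-dU}\zeta .
\end{aligned}
\end{equation}

\step2{Bounds in $C^{1,\nu}$}
All norms below are taken on unit balls, uniformly in the centre, and we pass between $Y$, $Y_1$ and $Y_2$ by Lemma \ref{radial}. We claim that
\begin{equation}\label{five}
rU,\quad r\phi,\quad\hat\chi,\quad\hat\psi,\quad\hat v/r
\end{equation}
are bounded in $C^{1,\nu}$ for every $\nu<1$.

By Lemma \ref{decay}, the last three functions are $O(\sigma^{0-})$ and their gradients are $O(\sigma^{-1-})$. So the right-hand sides of \eqref{H1} are $r^{-2}O(\sigma^{0-})$, and they belong to every $L^p_{\rm loc}$. As $U$ and $\phi$ are bounded and $\Gamma$ has codimension two, \eqref{H1} holds weakly across $\Gamma$. The $W^{2,p}$ estimates give the claim for $rU$ and $r\phi$. In particular, $\partial_yU$ and $\partial_y\phi$ are $r^{-1}O(\sigma^{0-})$ by Lemma \ref{radial}.

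The first two equations in \eqref{hat} now have bounded coefficients on the left, and their right-hand sides are $r^{-1}O(\sigma^{0-})$. They hold weakly across $\Gamma$, which has codimension four in $Y_1$. The $W^{2,p}$ estimates give the claim for $\hat\chi$ and $\hat\psi$. Hence their $y$-derivatives are $O(\sigma^{0-})$. So are $\Delta\hat\chi$ and $\Delta\hat\psi$, by the equations and the identity $\Delta=\Delta_{Y_1}+2y\partial_y$. The right-hand side of the third equation is thus $O(\sigma^{0-})$, and the same argument on $Y_2$ gives the claim for $\hat v/r$.

\step3{Higher derivatives}
Suppose that the functions \eqref{five} are bounded in $C^{k,\nu}$, with $k\ge1$. By \eqref{src} and Schauder estimates, $rU$ and $r\phi$ are bounded in $C^{k+1,\nu}$. The operator $\partial_y$ costs two derivatives, so the first two right-hand sides in \eqref{hat} are bounded in $C^{k-1,\nu}$. Hence $\hat\chi$ and $\hat\psi$ are bounded in $C^{k+1,\nu}$. The third equation then gives the same for $\hat v/r$. By induction all five functions are smooth and $O_\infty(1)$.

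\step4{Behaviour at infinity}
From \eqref{hat} and Step 3, $\mathcal L_1\hat\chi$ and $\mathcal L_1\hat\psi$ are $O_\infty(r^{-1})$, and $\mathcal L_2\hat v=O_\infty(1)$. Furthermore,
\[
\mathcal L_jr^k=\big(k-2j+(k^2-2jk)\tanh^2\tfrac s2\big)r^k .
\]
In particular $\mathcal L_1r^{-1/2}\le-r^{-1/2}$, $\mathcal L_1r<0$, $\mathcal L_21=-4$ and $\mathcal L_2r^2<0$. For every $a>0$, the maximum principle gives
\[
|\hat\chi|,|\hat\psi|\le Cr^{-1/2}+ar,\qquad|\hat v|\le C+ar^2,
\]
with $C$ independent of $a$. Let $a\to0$ and apply Schauder estimates. The statement about $\en$ follows from \eqref{src}.
\end{proof}

\section{Building the space-times}\label{S4}

We denote averages over $S^2$ by $\bar f(s)=\frac12\int_0^\pi f\sigma\,d\theta$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Phi$ be the map of Proposition \ref{exist}, and define $\Omega$, $F$ and $\gamma$ by \eqref{OmF} and \eqref{gam1}. This gives a solution of \eqref{EMD} on $\{\rho>0\}$. We must check Definition \ref{regular} and identify the parameters.

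\step1{The functions $\Omega$ and $\gamma$}
By \eqref{forms},
\[
\partial_x\Omega=-2mr^{-4}e^{4U}(c_3-\sigma\hat\omega_\theta),\qquad\partial_y\Omega=2mr^{-4}e^{4U}\hat\omega_s\sinh s .
\]
Both expressions are smooth in $(x,y)$, and the second vanishes at $s=0$. So $\Omega$ is smooth and has a constant value $\Omega_H$ at $s=0$. Its derivatives in $s$ and $y$ are $O_\infty(r^{-3})$, and we fix the constant of integration so that $\Omega=O_\infty(r^{-3})$.

Extend all smooth invariant functions evenly across the three sides of the half-strip $\{s\ge0,\ 0\le\theta\le\pi\}$. By \eqref{forms}, $\mathfrak q$ is smooth, and each reflection replaces it by its conjugate. The denominator in \eqref{gam1} has squared modulus $\sigma^2+\sinh^2s$. It follows that $\gamma$ extends evenly and smoothly across the sides away from the two corners, and that its gradient is bounded near the corners. The right-hand side of \eqref{gam2} is smooth, so the corners are removable singularities. Thus $\gamma$ is smooth on $Y$.

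Since $\mathfrak q=O(r^{-2})$ with all its derivatives, \eqref{gam1} lets us normalise $\gamma$ so that $\gamma=O_\infty(r^{-2})$. The same equation gives $D\gamma=0$ on $\Gamma$ and $D\gamma=2DU$ at $s=0$. Therefore
\begin{equation}\label{bc}
\gamma=0\ \text{ on }\Gamma,\qquad\gamma-2U=c_H\ \text{ at }s=0,
\end{equation}
for a constant $c_H$.

\step2{The axis and the horizon}
The first identity in \eqref{bc} shows that $g$ is smooth on both halves of the axis, with no conical singularity. So is $F$, because
\begin{equation}\label{Fxy}
F=(\psi_y\,dy+\sigma^2\hat\psi_x\,dx)\wedge(d\lambda-\Omega\,dt)+mr^{-2}e^{2U_+}\big(\chi_y\,dx-(x^2-1)\hat\chi_x\,dy\big)\wedge dt .
\end{equation}
This formula also gives the fall-off of $F$.

Set $\kappa=e^{-c_H}/(4m)$, and introduce the coordinates $X^0=s\sinh\kappa t$, $X^1=s\cosh\kappa t$ and $\lambda'=\lambda-\Omega_Ht$. Smooth functions of $s^2$ and the forms $s\,ds$ and $s^2dt$ are smooth in these coordinates, and $ds^2-\kappa^2s^2dt^2=(dX^1)^2-(dX^0)^2$. By \eqref{bc},
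\[
r^2e^{2\gamma-2U}ds^2-e^{2U}\tanh^2(\tfrac s2)\,dt^2=r^2e^{2\gamma-2U}(ds^2-\kappa^2s^2dt^2)+f\,(s^2dt)^2
\]
with $f$ smooth. Likewise $d\lambda-\Omega\,dt=d\lambda'+\tilde f\,s^2dt$ with $\tilde f$ smooth. Together with \eqref{Fxy}, this shows that $(g,F,\phi)$ extends smoothly to the bifurcate Killing horizon $X^1=|X^0|$. Its surface gravity is $\kappa$, and its area is
\begin{equation}\label{area}
A=16\pi m^2e^{c_H}=4\pi m/\kappa .
\end{equation}

\step3{The conserved quantities}
The fluxes of $e^{-2\alpha\phi}\star F$ and of $F$ through a sphere are $2\pi$ times the jumps of $-\chi$ and of $\psi$ from $\theta=0$ to $\theta=\pi$. So the charges are $Q$ and $P$. The Komar angular momentum is the limit as $s\to\infty$ of
\[
-\frac18\int_0^\pi\rho^{-1}e^{-4u}\,\Omega_s\,d\theta=-\frac14\int_0^\pi\omega_\theta\,d\theta=J-\frac14\int_0^\pi\eta_\theta\,d\theta .
\]
This limit is $J$, because $\eta=O(r^{-1/2})$.

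The rotational term in the Komar mass is $O(r^{-3})$. Hence $M$ is the limit of $m\sinh s\,\partial_s(\bar U+\log\tanh\frac s2)$. Averaging \eqref{H1} and integrating in $s$, we obtain
\begin{equation}\label{mass}
\bar U'\sinh s=\mu+O(r^{-1}),\qquad M=m(1+\mu),\qquad\mu\doteq\int_0^\infty\overline{\E+\B+2\W}\,\sinh s\,ds\ge0 .
\end{equation}

\step4{Uniqueness}
Consider any regular black hole with rod parameter $m$, and its harmonic map on $\{\rho>0\}$. Definition \ref{regular} and \eqref{OmF} give $|d\chi|+|d\psi|\le C\sigma$ and $|\omega|\le C\sigma^3$. So the potentials are constant on each component of $\Gamma$. We choose their additive constants so that they agree on $\Gamma$ with those of a model map $\Phi_0$. Then $\chi_1,\psi_1=O(\sigma^2)$, and \eqref{eta} gives $v_1=O(\sigma^4)$. By \eqref{iso}, the distance to $\Phi_0$ is $O(1/r)$, so the map is the one of Proposition \ref{exist}. By Step 3, the parameters of the model are the angular momentum and charges of the black hole. Finally, the map determines $\Omega$, $\gamma$ and $F$.
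\end{proof}

\section{Classification in terms of the mass}\label{S5}

Fix $(J,Q,P)$, and write $\Phi_m$ for the harmonic map with rod parameter $m$.

\subsection{The reduced energy}
For an invariant map $\Psi$ we define
\[
\I_m(\Psi)=\int_0^\infty\overline{\en(\Psi)}\,\sinh s\,ds,\qquad\I(m)=\I_m(\Phi_m).
\]
The functional $\I_m$ depends on $m$ through $u_0$. We call $\Psi$ \emph{admissible} for $m$ if it is locally Lipschitz on $Y\setminus\Gamma$ and its components satisfy
\[
U,\phi=O(r^{-1}),\qquad\chi_1,\psi_1=O(\sigma^2),\qquad v_1=O(\sigma^4).
\]
The next lemma uses the convexity of the energy along geodesics, as in \cite{SZ}.

\begin{lemma}\label{min}
If $\Psi$ is admissible for $m$, then $\I_m(\Psi)\ge\I(m)$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_m$ and $\Psi=\exp_\Phi\xi$, so that $|\xi|\le C/r$. By Theorem \ref{HM}(4), $|d\Psi|^2-|d\Phi|^2\ge2\dv G(d\Phi,\xi)$. For any map, $|d\Psi|^2=\en(\Psi)+2\ip{du_0}{dU}+|du_0|^2$. Since $u_0$ is harmonic, it follows that
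\[
\en(\Psi)-\en(\Phi)\ge2\dv\Theta,\qquad\Theta\doteq G(d\Phi,\xi)-\big(u(\Psi)-u(\Phi)\big)du_0 .
\]
We have $\Theta=-n(\xi)\,du_0+O\big(\sqrt{\en(\Phi)}\,|\xi|\big)$, where $n(\xi)=u(\exp_\Phi\xi)-u(\Phi)-du(\xi)$.

By \eqref{iso}, $n$ is a fixed smooth function of the orthonormal components of $\xi$. It is $O(|\xi|^2)$ on bounded sets. It vanishes when $\xi$ is a combination of $\partial_u$ and $\partial_\phi$, because $\mathbb F$ is flat and totally geodesic. The last three components of $\iota_\Phi(\Psi)$ are $O(\sigma)$, so $n(\xi)\to0$ uniformly as $\sigma\to0$.

Integrate over $\{s\le S,\ \sigma\ge\varepsilon\}$. For fixed $S$, the boundary $\{\sigma=\varepsilon\}$ has area $O(\varepsilon)$, and $\Theta=o(1/\varepsilon)$ there. The boundary $\{s=S\}$ has area $O(r)$, and $\Theta(\partial_s)=O(r^{-2})$ there. Let $\varepsilon\to0$ and then $S\to\infty$.
\end{proof}

The following identity is a form of Brill's mass formula; compare \cite{CN,KSW}.

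\begin{lemma}\label{brill}
One has $\log\big(A/16\pi m^2\big)=2\mu-\I(m)$. Moreover, $\I$, $M$ and $A$ are continuous in $m$.
\end{lemma}

\begin{proof}
Since $\gamma=0$ on $\Gamma$, the average of $\gamma_{\theta\theta}$ is $-\bar\gamma$. Average \eqref{gam2}, multiply by $\sinh s$ and integrate. The left-hand side gives $[\bar\gamma'\sinh s-\bar\gamma\cosh s]_0^\infty=\bar\gamma(0)$. The right-hand side gives $2\mu+2\bar U(0)-\I(m)$. The identity now follows from \eqref{bc} and \eqref{area}.

The estimates of Proposition \ref{smooth} are locally uniform in $m$. By the Arzel\`a--Ascoli theorem and the uniqueness in Proposition \ref{exist}, $\Phi_m$ is continuous in $m$ in $C^\infty_{\rm loc}(Y\setminus\Gamma)$. As $\en\le Cr^{-2}$, dominated convergence shows that $\I$ and $\mu$ are continuous, and hence so are $M$ and $A$.
\end{proof}

\subsection{Concavity}

\begin{proposition}\label{concave}
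The function $\F(m)\doteq m\I(m)+m-2m\log(2m)$ is strictly concave on $(0,\infty)$. At each $m$ it has a supporting line of slope $p(m)$, where
\begin{equation}\label{leg}
p(m)=-1-\log\frac{A}{4\pi},\qquad\F(m)-mp(m)=2M .
\end{equation}
\end{proposition}

\begin{proof}
Fix $m_0>0$, and let $\Phi=\Phi_{m_0}$ have mass $M_0$. We will construct a function which touches $\F$ from above at $m_0$ and has negative second derivative there.

\step1{A radial identity}
Put $w=u+\log\sigma=U-\log r$, and
\begin{align*}
T(s)&=\overline{w_s^2+\phi_s^2+e^{2u_+}\chi_s^2+e^{2u_-}\psi_s^2+e^{4u}\omega_s^2},\\
V(s)&=\overline{w_\theta^2+\phi_\theta^2+e^{2u_+}\chi_\theta^2+e^{2u_-}\psi_\theta^2+e^{4u}\omega_\theta^2}-2\bar w .
\end{align*}
These are smooth even functions of $s$, and $T(0)=0$. Pairing the harmonic map equation with $\Phi_s$ and averaging gives
\[
T'+2T\coth s=\overline{\partial_s|\Phi_\theta|^2}-\big[\sigma G(\Phi_\theta,\Phi_s)\big]_0^\pi .
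\]
Since $u_\theta=w_\theta-\cot\theta$, the last bracket equals $-[yw_s]_0^\pi$. For the same reason, an integration by parts shows that the average equals $V'-[yw_s]_0^\pi$. Thus $(V-T)'=2T\coth s$. For $\ell\doteq T+V$ and $s\ge0$ this gives
\begin{equation}\label{ell}
\ell(s)-\ell(0)\ge2T(s),\qquad\big((V-T)\sinh s\big)'=\ell\cosh s .
\end{equation}

Let $R=m_0e^s/2$ be the isotropic radius, so that $r=R+m_0+m_0^2/4R$. By \eqref{mass} and Proposition \ref{smooth}, up to errors $O(R^{-2})$,
\begin{equation}\label{asy}
\bar w=-\log R-\frac{M_0}R,\qquad T=1-\frac{2M_0}R,\qquad V=2\log R+\frac{2M_0}R .
\end{equation}

\step2{Moving the inner boundary}
Extend $\Phi$ evenly to $s<0$. Given $m>0$, let $\delta=\log(m/m_0)$ and
\[
\Psi(s,\theta)=\Phi(s+\delta,\theta).
\]
Thus $\Psi$, as a function of $R=me^s/2$, is the same as $\Phi$ as a function of its own isotropic radius. By Proposition \ref{smooth}, $\Psi$ is admissible for $m$. Lemma \ref{min} gives
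\[
\F(m)\le H(m)\doteq m\I_m(\Psi)+m-2m\log(2m),\qquad\F(m_0)=H(m_0).
\]

For the map $\Psi$ we have $U_s=w_s+\tanh\frac s2$. Hence, with $\ell$ and $\bar w$ evaluated at $s+\delta$,
\[
\overline{\en(\Psi)}\,\sinh s=\ell\sinh s+\frac d{ds}\Big(2(x-1)\bar w+x-1-2\log\frac{x+1}2\Big).
\]
The expression in parentheses vanishes at $s=0$. By \eqref{asy} and $mx=R+m^2/4R$, its product with $m$ is
\[
-2R\log R+R-2M_0-m+2m\log(2m)+o(1)\qquad\text{as }R\to\infty .
\]
Writing $h(R)=\ell(\log(2R/m_0))$, we conclude that
\begin{equation}\label{Hm}
H(m)=\lim_{\Lambda\to\infty}\Big(\int_{m/2}^\Lambda\Big(1-\frac{m^2}{4R^2}\Big)h(R)\,dR-2\Lambda\log\Lambda+\Lambda\Big)-2M_0 .
\end{equation}

\step3{The derivatives of $H$}
The function $h$ does not depend on $m$, and it is $O(\log R)$ at infinity. So \eqref{Hm} gives
\[
H'(m)=-\frac m2\int_{m/2}^\infty\frac{h(R)}{R^2}\,dR,\qquad H''(m_0)=-\frac1{m_0}\int_0^\infty\big(\ell(s)-\ell(0)\big)e^{-s}\,ds .
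\]
By \eqref{ell} and $T\to1$, we have $H''(m_0)<0$. Moreover, $(1+m_0^2/4R^2)\,dR=m_0\cosh s\,ds$. The second identity in \eqref{ell} and \eqref{asy} therefore give
\[
H(m_0)-m_0H'(m_0)=\lim_{R\to\infty}\big(m_0(V-T)\sinh s-2R\log R+R\big)-2M_0=4M_0-2M_0 .
\]
Set $p(m_0)=H'(m_0)$. We have just proved the second identity in \eqref{leg}. It yields $p=\I-1-2\log(2m)-2\mu$, which is the first identity by Lemma \ref{brill}.

Finally, for $m\ne m_0$ close to $m_0$,
\[
\F(m)\le H(m)<\F(m_0)+p(m_0)(m-m_0).
\]
As $m_0$ was arbitrary, the difference between $\F$ and an affine function never has a local minimum. Since $\F$ is continuous, it lies strictly above each of its chords. It is therefore strictly concave, and the local supporting lines above are global ones.
\end{proof}

\subsection{Classification results}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{concave}, $p$ is strictly decreasing, so $A$ is strictly increasing. Let $m_1<m_2$. Concavity gives
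\[
p(m_2)(m_2-m_1)\le\F(m_2)-\F(m_1)\le p(m_1)(m_2-m_1).
\]
By \eqref{leg}, this is equivalent to
\[
\frac{m_1}2\log\frac{A(m_2)}{A(m_1)}\le M(m_2)-M(m_1)\le\frac{m_2}2\log\frac{A(m_2)}{A(m_1)} .
\]
Hence $M$ is strictly increasing. Together with the continuity in Lemma \ref{brill}, this also gives $dM/dA=m/2A=\kappa/8\pi$.

Since $M\ge m$ by \eqref{mass}, the function $m\mapsto M$ is a bijection from $(0,\infty)$ onto $(M_*,\infty)$. By Theorem \ref{A}, every regular black hole with the given $(J,Q,P)$ belongs to this family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The concave function $\F$ is bounded below near $0$, because $\I\ge0$. So it has a finite limit at $0$. The inequalities
\[
\F(2m)-\F(m)\le mp(m)\le2\big(\F(m)-\F(m/2)\big)
\]
then show that $mp(m)\to0$. By \eqref{leg},
\begin{equation}\label{Mstar}
M_*=\tfrac12\lim_{m\to0}m\,\I(m).
\end{equation}

Let $0\le\alpha<\alpha'\le\sqrt3$, and let $(u,\phi,\chi,\psi,v)$ be the harmonic map for $\alpha$. The map $(u,\frac\alpha{\alpha'}\phi,\chi,\psi,v)$ is admissible for the coupling $\alpha'$. It has the same $U,\E,\B,\W$, and its dilaton term is no larger. By Lemma \ref{min}, $\I(m)$ is non-increasing in the coupling, and by \eqref{Mstar} so is $M_*$.

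For $\alpha=0$, uniqueness identifies our family with the Kerr--Newman family, for which $m^2=M^2-Q^2-P^2-J^2/M^2$. So the hypothesis of the last statement means that $M>M_*(0;J,Q,P)$, and Theorem \ref{B} applies.
\end{proof}

Two questions remain. The first is the geometry of the limit $m\to0$, which we have used only through \eqref{Mstar}. The numerical results of \cite{HRS} suggest that, for $P=0$ and $0<\alpha<\sqrt3$, the limiting horizon has singular tidal forces. The second is existence for $\alpha>\sqrt3$, where the proofs of Proposition \ref{exist} and Lemma \ref{Liou} no longer apply.

\appendix

\section{Harmonic maps into Hadamard manifolds}\label{AppA}

\begin{theorem}\label{HM}
Let $(\N,G)$ be complete, simply connected and of non-positive sectional curvature.
\begin{enumerate}
\item Let $K$ be a compact connected manifold with smooth non-empty boundary. Every smooth map $K\to\N$ agrees on $\partial K$ with a unique smooth harmonic map \cite{Ha}.
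\item For smooth maps with tension fields $\tau(\Phi)$ and $\tau(\Psi)$, one has $\Delta\,d(\Phi,\Psi)\ge-|\tau(\Phi)|-|\tau(\Psi)|$ weakly \cite{SY,W3}.
\item Let $\Phi$ be harmonic on a ball of radius $a\le1$ in a complete $n$-manifold with $\mathrm{Ric}\ge-1$, with image in a ball of radius $b$. Then $|d\Phi|\le C(n,b)/a$ at the centre \cite{Ch}. By elliptic regularity, locally bounded families of harmonic maps are thus precompact in $C^\infty_{\rm loc}$.
\item Along a geodesic homotopy $\exp_\Phi(t\xi)$ the energy density is pointwise convex in $t$; see \cite{SZ}. If $\Phi$ is harmonic, its derivative at $t=0$ is $2\dv G(d\Phi,\xi)$.
\end{enumerate}
\end{theorem}

\section{Invariant functions}\label{AppB}

By Whitney's theorem on even functions, the smooth invariant functions on $Y$ are exactly the smooth functions of $(x,y)\in[1,\infty)\times[-1,1]$. For finite regularity we use the following fact, in which $Y_j=\mathbb H^2\times S^{2j+2}$ and $Y_0=Y$.

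\begin{lemma}\label{radial}
Let $k\ge0$ and $0<\nu<1$. On invariant functions, the uniformly local $C^{k,\nu}$ norms of $Y_0$, $Y_1$ and $Y_2$ are equivalent. Moreover,
\[
\|\partial_yf\|_{C^{k,\nu}}\le C\|f\|_{C^{k+2,\nu}},\qquad|\partial_yf|\le C\sigma^{\nu-1}\|f\|_{C^{1,\nu}} .
\]
\end{lemma}

\begin{proof}
It suffices to work near $\theta=0$. Restriction to a great circle turns an invariant $C^{k,\nu}$ function into a $C^{k,\nu}$ function $f(z,\theta)$, with $z\in\mathbb H^2$, which is even in $\theta$.

Conversely, the Taylor polynomial of degree $k$ of such a function at $(z_0,0)$ is even in $\theta$. It therefore remains a polynomial after the substitution $\theta=|X|$, $X\in\R^{2j+2}$, and its top coefficients are $\nu$-H\"older in $z_0$. At distance $a$ from $(z_0,0)$, the derivatives of order $l\le k$ of the remainder are $O(a^{k+\nu-l})$, and those of order $k$ have bounded $\nu$-H\"older seminorm. On balls where $|X|$ is comparable to $a$, these scale invariant bounds survive the substitution. Hence $f(z,|X|)$ is $C^{k,\nu}$, with controlled norm.

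The last two estimates follow from $\partial_y=-\sigma^{-1}\partial_\theta$, from $f_\theta(z,0)=0$, and from the formula $f_\theta/\theta=\int_0^1f_{\theta\theta}(z,t\theta)\,dt$.
\end{proof}

\end{document}
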